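\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}

\begin{document}

\title[Alternatives for Chern--Simons vortices in the Gudnason model]
{A short proof of the asymptotic alternatives for Chern--Simons vortices in the Gudnason model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.~Lee's classification of doubly periodic vortices in the weakly coupled Gudnason model by their asymptotic behavior. Each component solves the scalar Chern--Simons--Higgs equation up to a bounded error, so one argument treats both. The minimal mass and the concentration property come from a monotonicity inequality for the primitive of the nonlinearity. The proof uses no rescaling and no information about entire solutions.
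\end{abstract}

\keywords{blow up analysis; Chern--Simons vortices; monotonicity; doubly periodic solution; 35B40; 35J47}

\maketitle

\section{Introduction}\label{sec1}

Chern--Simons gauge theories describe planar vortices that carry both electric charge and magnetic flux. The Gudnason model \cite{G1,G2} is a supersymmetric non-Abelian theory of this kind. Its doubly periodic self-dual vortices are governed by the following system on a flat two-torus $\T$ (see \cite{HLTY,L}):
\begin{equation}\label{main}
\left\{\begin{aligned}
\Delta u_{1,n}&=\frac1{\e_n^2}\Big\{(e^{u_{1,n}}+\sigma_n^2e^{u_{2,n}})(e^{u_{1,n}}-1)
-\sigma_n(e^{u_{1,n}}+e^{u_{2,n}})(e^{u_{2,n}}-1)\Big\}\\
&\quad+8\pi\sum_{i=1}^Nm_i\delta_{p_i},\\
\Delta u_{2,n}&=\frac1{\e_n^2}\Big\{(e^{u_{2,n}}+\sigma_n^2e^{u_{1,n}})(e^{u_{2,n}}-1)
-\sigma_n(e^{u_{1,n}}+e^{u_{2,n}})(e^{u_{1,n}}-1)\Big\}.
\end{aligned}\right.
\end{equation}
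Here $N\ge1$, the vortex points $p_i$ are distinct, and the multiplicities $m_i$ are positive integers. In terms of the coupling constants $\alpha_n,\beta_n>0$ of the model,
\[
\e_n=\frac1{\alpha_n+\beta_n},\qquad \sigma_n=\frac{\beta_n-\alpha_n}{\alpha_n+\beta_n}.
\]

Han, Lin, Tarantello and Yang \cite{HLTY} proved existence and multiplicity results for \eqref{main}. Lee \cite{L} then determined the possible limits of solutions when $\alpha_n+\beta_n\to\infty$ and the coupling is weak, meaning that $0<\beta_n^2-\alpha_n^2\le\fN$ for a fixed constant $\fN$. We work under the same hypotheses, which read
\begin{equation}\label{assume}
\e_n\to0,\qquad 0<\sigma_n<1,\qquad \sigma_n\le\fN\e_n^2.
\end{equation}

As in \cite{L}, we normalize $|\T|=1$. The Green's function $G$ is defined by $-\Delta_xG(x,y)=\delta_y-1$ and $\int_\T G(x,y)\,dx=0$. Put
\[
Z=\{p_1,\dots,p_N\},\qquad \fM=\sum_{i=1}^Nm_i,\qquad u_0=-8\pi\sum_{i=1}^Nm_iG(\cdot,p_i),
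\]
and let $m(p_i)=m_i$ and $m(q)=0$ for $q\notin Z$. Solutions are understood in the usual sense: $u_{1,n}-u_0$ and $u_{2,n}$ are smooth on $\T$. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{thm}
Assume \eqref{assume}, and let $(u_{1,n},u_{2,n})$ solve \eqref{main}. Then, along a subsequence, the following hold.

\smallskip\noindent
(i) The first component obeys one of three alternatives:
\begin{description}
\item[(f1)] $u_{1,n}\to0$ uniformly on each compact set $K\subset\T\setminus Z$, and in fact $\|u_{1,n}\|_{L^\infty(K)}\le C_K\e_n^2$;
\item[(f2)] $u_{1,n}-2\ln\e_n-u_0\to\hat w$ in $C^1(\T)$, and $\Delta\hat w+e^{\hat w+u_0}=8\pi\fM$;
\item[(f3)] there are a nonempty finite set $\fB=\{q_1,\dots,q_J\}\subset\T$ and points $q_n^j\to q_j$ such that $u_{1,n}(q_n^j)-2\ln\e_n\to+\infty$, while $u_{1,n}-2\ln\e_n\to-\infty$ locally uniformly in $\T\setminus\fB$. In addition, weakly as measures,
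\[
\frac1{\e_n^2}e^{u_{1,n}}(1-e^{u_{1,n}})\rightharpoonup\sum_{j=1}^JM_j\delta_{q_j},
\qquad M_j\ge8\pi(1+2m(q_j))\ge8\pi.
\]
\end{description}

\noindent
(ii) The second component obeys one of two alternatives:
\begin{description}
\item[(s1)] $\|u_{2,n}\|_{L^\infty(\T)}\le c_0\e_n^2$, with $c_0$ independent of $n$;
\item[(s2)] $\sup_\T(u_{2,n}-2\ln\e_n)\to-\infty$.
\end{description}
\end{theorem}

This is \cite[Theorem 1.1]{L}, where it is stated without the rate in (f1) and with $M_j\ge8\pi$ in (f3). The proof in \cite{L} extends the method of Choe and Kim \cite{CK} for the scalar Chern--Simons--Higgs equation; see \cite{AKL} for a related system and \cite{LZ} for a recent study of the concentrating case. That proof rescales the solutions in several regimes. It identifies the limits by the symmetry and mass theory of entire Chern--Simons solutions and by results on the regular and singular Liouville equations in the plane. Concentration is then deduced from a Pohozaev identity for the whole system, which requires the rate in (s1) and an improved gradient bound for $u_{2,n}$.

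Our proof needs only the maximum principle, Green's representation formula and the linear $W^{2,p}$ estimate. It rests on three observations.
\begin{enumerate}
\item The coupling terms are bounded, and a bounded error is harmless in the Pohozaev argument. Hence the two components can be studied separately.
\item The mean value of a component decides whether it tends to zero. We therefore do not need, and do not reprove, the intermediate bound $\sup_\T u_{1,n}\le-\nu_0<0$ obtained in \cite{L} for the remaining cases.
\item When the Pohozaev identity on a disk is written as a double integral, the interaction with the exterior of the disk has a one-sided bound. This gives a monotonicity inequality which excludes blow up with mass below $8\pi(1+2m(q))$. It applies in the same way at regular points and at vortex points, however many bubbles are present.
\end{enumerate}

The individual tools have earlier sources. Separating solutions by their mean value is a known device for Chern--Simons equations; see \cite{DJLPW} and especially \cite[Lemmas 2.1 and 2.2]{HLL}, where convergence to zero is also obtained without rescaling. The use of Jensen's inequality in Lemma \ref{lem:nontop} and the non-integrability argument in Lemma \ref{lem:mass} come from Brezis and Merle \cite{BM}. Proving concentration at a singular source through a Pohozaev identity is an idea of Bartolucci and Tarantello \cite{BT}, which is followed in \cite{CK,L}. For the double integral form of that identity, see Xu \cite{X} and the local version in \cite[Lemma 3.5]{H}; the symmetrization method of Ohtsuka and Suzuki \cite{O} is closely related. We prove below everything that we take from these works.

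Section \ref{sec2} reduces the system to a scalar equation and establishes the Pohozaev type inequality. Section \ref{sec3} contains the asymptotic analysis and the proof of Theorem \ref{thm}.

\section{Preliminaries}\label{sec2}

Constants $C>0$ do not depend on $n$, and we discard finitely many $n$ when convenient. All balls are small enough to be Euclidean disks. Recall that $G$ is symmetric and smooth off the diagonal, and that $\gamma(x,y)=G(x,y)+\frac1{2\pi}\ln|x-y|$ is smooth near the diagonal. In particular, $G\ge-C$, $u_0\le C$, and $e^{u_0}$ is smooth. We write $Gf(x)=\int_\T G(x,y)f(y)\,dy$.

For $\{k,l\}=\{1,2\}$, define
\begin{align*}
f_{k,n}&=\frac1{\e_n^2}e^{u_{k,n}}(1-e^{u_{k,n}}),\\
g_{k,n}&=\frac{\sigma_n}{\e_n^2}\Big\{\sigma_ne^{u_{l,n}}(1-e^{u_{k,n}})-(e^{u_{k,n}}+e^{u_{l,n}})(1-e^{u_{l,n}})\Big\}.
\end{align*}
To treat both components at once, we let $(u_n,f_n,g_n)$ stand for $(u_{k,n},f_{k,n},g_{k,n})$ with either value of $k$. \emph{When $k=2$, read $Z=\emptyset$, $u_0=0$, $m\equiv0$ and $\fM=0$.} Each equation of \eqref{main} then takes the form
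\begin{equation}\label{scalar}
-\Delta(u_n-u_0)=f_n+g_n-8\pi\fM\quad\text{in }\T.
\end{equation}
In particular, $-\Delta u_n=f_n+g_n$ in $\T\setminus Z$.

The sign condition in the first lemma is known from \cite[Proposition 5.1]{HLTY}.

\begin{lemma}\label{lem:apriori}
Both components satisfy $u_n\le0$, $f_n\ge0$, $|g_n|\le2\fN$, and
\begin{equation}\label{L1}
\int_\T f_n=8\pi\fM-\int_\T g_n\le C,\qquad
\int_\T|g_n|\le C\sigma_n+\fN\int_\T e^{u_n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a=e^{u_{k,n}(x)}$ be the largest value taken on $\T$ by $e^{u_{1,n}}$ or $e^{u_{2,n}}$, and let $b=e^{u_{l,n}(x)}\le a$ be the value of the other function at $x$. If $a>1$, then $u_{k,n}$ is smooth near its maximum point $x$, and
\[
0\ge\e_n^2\Delta u_{k,n}(x)=(a+\sigma_n^2b)(a-1)-\sigma_n(a+b)(b-1)
\ge(a-1)(1-\sigma_n)(a-\sigma_nb)>0,
\]
which is absurd. So both components are nonpositive. Together with \eqref{assume}, this gives
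\[
f_{k,n}\ge0,\qquad |g_{k,n}|\le2\fN,\qquad |g_{k,n}|\le\fN(\sigma_n+e^{u_{k,n}})+\sigma_nf_{l,n}.
\]
Integrating \eqref{scalar} yields the first part of \eqref{L1} for both components. Integrating the last inequality then yields the second part.
\end{proof}

Let $\bar u_n=\int_\T u_n\le0$. Green's representation formula and Lemma \ref{lem:apriori} give
\begin{equation}\label{green}
u_n=\bar u_n+u_0+Gf_n+Gg_n,\qquad Gf_n\ge-C,\qquad
\|Gf_n\|_{L^1(\T)}+\|Gg_n\|_{C^1(\T)}\le C.
\end{equation}
We also set
\[
w_n=u_n-2\ln\e_n,\qquad \bar w_n=\bar u_n-2\ln\e_n,\qquad
F_n=\frac1{\e_n^2}\Big(e^{u_n}-\frac12e^{2u_n}\Big).
\]
The functions $f_n$ and $F_n$ are smooth on $\T$, and
\begin{equation}\label{F}
0\le f_n\le F_n\le e^{w_n},\qquad \nabla F_n=f_n\nabla u_n\quad\text{in }\T\setminus Z.
\end{equation}

\begin{lemma}\label{lem:poho}
Let $q\in\T$, write $B_r=B_r(q)$, and fix $d>0$ with $\overline{B_d}\cap Z\subset\{q\}$. There is a constant $C_d$, independent of $n$ and $r$, such that $E_n(r)=\int_{B_r}F_n$ satisfies
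\begin{equation}\label{poho}
rE_n'(r)-2E_n(r)\ge\Big(4m(q)-\frac1{4\pi}\int_{B_d}f_n-C_d\,r\Big)\int_{B_r}f_n
\qquad\text{for }0<r<\frac d2.
\end{equation}
\end{lemma}

\begin{proof}
Take $q$ as the origin. By \eqref{green},
\[
u_n(x)=4m(q)\ln|x|-\frac1{2\pi}\int_{B_d}\ln|x-y|\,f_n(y)\,dy+h_n(x),
\]
where
\[
h_n=\bar u_n+\big(u_0-4m(q)\ln|x|\big)+Gg_n+\int_{B_d}\gamma(\cdot,y)f_n(y)\,dy+\int_{\T\setminus B_d}G(\cdot,y)f_n(y)\,dy.
\]
By \eqref{L1} and \eqref{green}, $|\nabla h_n|\le C_d$ in $B_{d/2}$. The divergence theorem and \eqref{F} now give
\begin{align*}
rE_n'(r)-2E_n(r)&=\int_{B_r}x\cdot\nabla F_n=\int_{B_r}f_n\,x\cdot\nabla u_n\\
&\ge(4m(q)-C_d\,r)\int_{B_r}f_n
-\frac1{4\pi}\int_{B_r}\!\int_{B_d}\frac{2x\cdot(x-y)}{|x-y|^2}f_n(x)f_n(y)\,dy\,dx.
\end{align*}
The double integral converges absolutely, and its kernel is
\[
\frac{2x\cdot(x-y)}{|x-y|^2}=1+\frac{|x|^2-|y|^2}{|x-y|^2}.
\]
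The last fraction is antisymmetric in $(x,y)$, so it contributes nothing on $B_r\times B_r$. It is negative on $B_r\times(B_d\setminus B_r)$. Hence the double integral is at most $\int_{B_r}f_n\int_{B_d}f_n$, and \eqref{poho} follows.
\end{proof}

\section{The asymptotic behavior of solutions}\label{sec3}

By Lemma \ref{lem:apriori}, we may pass to a subsequence with two properties, for each component. First, $\bar u_n$ is either bounded or tends to $-\infty$. Second, $f_n\,dx$ converges weakly to a finite nonnegative measure $\mu$. Define the finite set
\[
\fB=\{q\in\T:\mu(\{q\})\ge\pi\}.
\]
We begin with the case of a bounded mean value.

\begin{lemma}\label{lem:top}
If $\bar u_n$ is bounded, then $\|u_n\|_{L^\infty(K)}\le C_K\e_n^2$ for each compact set $K\subset\T\setminus Z$.
\end{lemma}

\begin{proof}
By \eqref{green}, $u_n\ge u_0-C$. So there are $r,L>0$ such that $u_n>-L$ on $\overline{B_r(x_0)}\subset\T\setminus Z$ for all $x_0\in K$ and all $n$. The function $u_n(x)+Lr^{-2}|x-x_0|^2$ is positive on $\partial B_r(x_0)$ and nonpositive at $x_0$. Its minimum over the closed ball is therefore attained at an interior point $y$, where
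\[
u_n(y)\le u_n(x_0)\le0,\qquad f_n(y)=-\Delta u_n(y)-g_n(y)\le4Lr^{-2}+2\fN.
\]
Since $e^t(1-e^t)\ge e^{2t}|t|$ for $t\le0$, we get $|u_n(x_0)|\le|u_n(y)|\le e^{2L}\e_n^2f_n(y)\le C_K\e_n^2$.
\end{proof}

The next two lemmas concern the other case.

\begin{lemma}\label{lem:nontop}
If $\bar u_n\to-\infty$, then
\begin{enumerate}
\item[(i)] $g_n\to0$ in $L^1(\T)$ and $\int_\T f_n\to8\pi\fM$;
\item[(ii)] $e^{\bar w_n}\le C\int_\T f_n$, and in particular $\bar w_n\le C$;
\item[(iii)] $w_n\le\bar w_n+C_K$ on each compact set $K\subset\T\setminus\fB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{green}, $u_n-\bar u_n$ is bounded in $L^1(\T)$, so $e^{u_n}\to0$ in measure. As $e^{u_n}\le1$, it follows that $\int_\T e^{u_n}\to0$. Now apply \eqref{L1}.

(ii) Again by \eqref{green},
\begin{equation}\label{lower}
e^{-\bar w_n}\int_\T f_n=\int_\T e^{u_n-\bar u_n}(1-e^{u_n})\ge\frac1C\int_\T e^{u_0+Gf_n}(1-e^{u_n}).
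\end{equation}
The right-hand side stays away from zero, because $Gf_n\ge-C$ and $\int_\T e^{u_0}(1-e^{u_n})\to\int_\T e^{u_0}>0$.

(iii) It suffices to prove the bound near each point $x_0\notin\fB$. Using balls centered at $x_0$, choose $r$ with $\mu(\overline{B_{3r}})<\pi$. Then $\int_{B_{3r}}f_n\le\pi$ for large $n$. By \eqref{green} and $u_0\le C$,
\begin{equation}\label{upper}
w_n(x)\le\bar w_n+C+\frac1{2\pi}\int_{B_{3r}}\ln\frac1{|x-y|}\,f_n(y)\,dy\qquad\text{for }x\in B_{2r}.
\end{equation}
For a nonnegative measure $\lambda$ of mass at most one, Jensen's inequality gives $\exp(\int\phi\,d\lambda)\le1+\int e^\phi\,d\lambda$ (assign the missing mass to the value $\phi=0$). Taking $d\lambda=\pi^{-1}f_n\,dy$ on $B_{3r}$ and using $\bar w_n\le C$, we find
\[
f_n(x)^2\le e^{2w_n(x)}\le C\Big(1+\int_{B_{3r}}\frac{f_n(y)}{|x-y|}\,dy\Big)\qquad\text{for }x\in B_{2r}.
\]
Integration in $x$ shows that $f_n$ is bounded in $L^2(B_{2r})$. Hence the integral in \eqref{upper} is bounded uniformly for $x\in B_r$: use the Cauchy--Schwarz inequality on $B_{2r}$, and $|x-y|\ge r$ on $B_{3r}\setminus B_{2r}$.
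\end{proof}

\begin{lemma}\label{lem:mass}
If $\bar u_n\to-\infty$ and $q\in\fB$, then $\mu(\{q\})\ge8\pi(1+2m(q))$ and $\bar w_n\to-\infty$.
\end{lemma}

\begin{proof}
Write $M=\mu(\{q\})$, $m=m(q)$ and $B_r=B_r(q)$. Suppose that $M<8\pi(1+2m)$. Then there are $\theta\in(0,1)$ and $d>0$ such that $\overline{B_d}\cap(Z\cup\fB)=\{q\}$ and
\[
\frac1{4\pi}\int_{B_d}f_n\le2+4m-2\theta\qquad\text{for large }n.
\]
Fix $\rho\in(0,d/2)$ with $C_d\,\rho\le\theta$. For $0<r\le\rho$, Lemma \ref{lem:poho} and $f_n\le F_n$ give
\[
rE_n'(r)-2E_n(r)\ge-(2-\theta)\int_{B_r}f_n\ge-(2-\theta)E_n(r).
\]
Thus $rE_n'(r)\ge\theta E_n(r)$, so $r^{-\theta}E_n(r)$ is nondecreasing on $(0,\rho]$. Moreover, Lemma \ref{lem:nontop}(ii),(iii) give $E_n'(\rho)=\int_{\partial B_\rho}F_n\le\int_{\partial B_\rho}e^{w_n}\le C$. Consequently,
\[
\int_{B_r}f_n\le E_n(r)\le\Big(\frac r\rho\Big)^{\theta}E_n(\rho)
\le\Big(\frac r\rho\Big)^{\theta}\frac{\rho E_n'(\rho)}{\theta}\le Cr^\theta,
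\]
with $C$ independent of $n$ and $r$. Letting $n\to\infty$ and then $r\to0$ gives $M=0$, contrary to $q\in\fB$. Therefore $M\ge8\pi(1+2m)$.

Next, let $x\notin Z\cup\fB$. Lemma \ref{lem:nontop}(iii) shows that $e^{u_n(x)}\to0$. Since $G(x,\cdot)$ is lower semicontinuous and $G\ge-C$,
\[
\liminf_{n\to\infty}Gf_n(x)\ge\int_\T G(x,y)\,d\mu(y)\ge MG(x,q)-C,
\]
with $C$ independent of $x$. Fatou's lemma, applied to \eqref{lower}, yields
\[
\liminf_{n\to\infty}e^{-\bar w_n}\int_\T f_n\ge\frac1C\int_\T e^{u_0(x)+MG(x,q)}\,dx=+\infty.
\]
Indeed, near $q$ the last integrand is comparable to $|x-q|^{4m-M/(2\pi)}$, and $4m-M/(2\pi)\le-4$. As $\int_\T f_n\le C$, we conclude that $\bar w_n\to-\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm}}]
If $\bar u_n$ is bounded, Lemma \ref{lem:top} gives (f1) for the first component and, with $K=\T$, (s1) for the second. It remains to consider a component with $\bar u_n\to-\infty$.

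\smallskip
\emph{Case 1: $u_n=u_{2,n}$.} Here Lemma \ref{lem:nontop}(i) reads $\int_\T f_n\to0$, so $\fB=\emptyset$. Parts (ii) and (iii) of that lemma give $\sup_\T w_n\le\bar w_n+C\to-\infty$. This is (s2).

\smallskip
\emph{Case 2: $u_n=u_{1,n}$ and $\fB=\emptyset$.} By Lemma \ref{lem:nontop}, we have $f_n\le e^{w_n}\le Ce^{\bar w_n}\le C$ on $\T$. Since $\int_\T f_n\to8\pi\fM>0$, the sequence $\bar w_n$ is also bounded from below. Thus $w_n-u_0$ has bounded mean value and, by \eqref{scalar}, uniformly bounded Laplacian. It is therefore bounded in $W^{2,p}(\T)$ for every finite $p$, and a subsequence converges in $C^1(\T)$ to some $\hat w$. Then $f_n=e^{w_n}(1-\e_n^2e^{w_n})\to e^{\hat w+u_0}$ uniformly, while $g_n\to0$ in $L^1(\T)$. Passing to the limit in \eqref{scalar} gives (f2).

\smallskip
\emph{Case 3: $u_n=u_{1,n}$ and $\fB=\{q_1,\dots,q_J\}\ne\emptyset$.} By Lemmas \ref{lem:nontop}(iii) and \ref{lem:mass}, $w_n\to-\infty$ locally uniformly in $\T\setminus\fB$. Since $f_n\le e^{w_n}$, it follows that $\mu=\sum_jM_j\delta_{q_j}$, and Lemma \ref{lem:mass} gives $M_j\ge8\pi(1+2m(q_j))$. Fix $d$ with $\overline{B_d(q_j)}\cap\fB=\{q_j\}$, and let $q_n^j$ maximize $w_n$ on this closed ball. For every $r\in(0,d)$,
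\[
\pi r^2\liminf_{n\to\infty}e^{w_n(q_n^j)}\ge\liminf_{n\to\infty}\int_{B_r(q_j)}f_n\ge8\pi.
\]
Hence $w_n(q_n^j)\to+\infty$. This forces $q_n^j\to q_j$, because $w_n\to-\infty$ locally uniformly off $\fB$. Thus (f3) holds.
\end{proof}

\end{document}
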